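\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem*{rems}{Remarks}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ndC}{\mathbb{C}}
\newcommand{\ndF}{\mathbb{F}}
\newcommand{\ndN}{\mathbb{N}}
\newcommand{\ndQ}{\mathbb{Q}}
\newcommand{\ndT}{\mathbb{T}}
\newcommand{\ndZ}{\mathbb{Z}}
\newcommand{\Fp}{\overline{\mathbb{F}}_p}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\ot}{\otimes}
\newcommand{\proots}{\boldsymbol{\Delta}^+}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\id}{\mathrm{id}}

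\title{Nichols algebras with infinite root system:\\
arithmetic invariance and undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Two theorems on arbitrary Nichols algebras of diagonal type are proved. The first one holds over every field. It says that in each degree the dimension and the number of defining relations are determined by finitely many conditions of the form ``a monomial in the structure constants is, or is not, equal to~1''. Hence every root system of diagonal type, finite or infinite, is an invariant of a bicharacter with values in an abstract abelian group. The second one says that no algorithm decides whether a Nichols algebra of diagonal type is finitely presented, or whether two of them have the same root system, even in a fixed rank and for rational structure constants.
\end{abstract}

\section{Introduction}

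The lifting method of Andruskiewitsch and Schneider \cite{AS} reduces many questions on pointed Hopf algebras to two problems on a Nichols algebra $\cB(V)$: to find its size, and to find its defining relations. See \cite{A} for a survey. If $V$ is of diagonal type, then $\cB(V)$ has a Poincar\'e--Birkhoff--Witt basis \cite{Kh}, and the degrees of the generators form its root system. Heckenberger \cite{H1} showed that a \emph{finite} root system of this kind is arithmetic. That is, it is produced by reflections from a bicharacter on $\ndZ^n$, and the field enters only through its multiplicative group. This led to the classification in \cite{H1,H2} and to Angiono's finite presentations \cite{An}.

Finite root systems are exceptional. In characteristic zero they correspond exactly to the Nichols algebras of diagonal type with finite Gelfand--Kirillov dimension \cite{AGI}. For a general braiding the reflections need not exist, and if they exist they do not reach all roots. Much less is known in this case. Heckenberger and Zheng computed some root multiplicities in rank two \cite{HZ1}, and they characterized the free Nichols algebras of diagonal type, relating freeness to Diophantine equations \cite{HZ2}.

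The present paper determines which of two basic features of the finite theory persist in general. The arithmetic nature of the root system does persist. A priori the dimension of a homogeneous component of $\cB(V)$ is the rank of a matrix of polynomials, and it could drop along any subvariety. We prove that it is always governed by monomial equations, like those in the tables of \cite{H1,H2}. This holds over every field, and also for the numbers of relations and of higher syzygies. The possibility of deciding the structure of $\cB(V)$ from its braiding matrix does not persist. We prove that finite presentability of $\cB(V)$ and equality of root systems are algorithmically undecidable. Thus there is no analogue for infinite root systems of the effective classification of finite ones. We do not obtain a formula for the root multiplicities.

The first result rests on a theorem of Kapranov and Schechtman \cite{KS}, which identifies the homology of $\cB(V)$ with stalks of intersection complexes. Torsion translates of subtori are familiar from cohomology jump loci \cite{Si,BW}, and in characteristic zero one could also approach the result by combining \cite{KS} with \cite{BW}. We use instead a symmetry of Nichols algebras over finite fields, which treats all characteristics at once. Galois actions and reduction modulo $p$ were applied to jump loci in \cite{EK} and \cite{PR}, respectively. The second result starts from the Diophantine equations of \cite{HZ2}.

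Section~\ref{s-inv} introduces the invariants to be studied. In Section~\ref{s-arith} the arithmetic invariance is stated as Theorem~\ref{t-arith}, three consequences are drawn, and the proof is given. Section~\ref{s-undec} is devoted to the undecidability, Theorem~\ref{t-undec}. These two sections are independent of each other.

We write $\ndN_0=\{0,1,2,\dots\}$ and $\ndN=\ndN_0\setminus\{0\}$. The standard basis of $\ndZ^n$ is $e_1,\dots,e_n$. The set $\ndN_0^n$ is ordered componentwise, and $|\beta|$ is the sum of the coordinates of $\beta$. Fields have arbitrary characteristic unless stated otherwise.

\section{Root systems and Betti numbers}\label{s-inv}

Let $k$ be a field and $V$ a braided vector space over $k$ with basis $x_1,\dots,x_n$ and braiding
\[
x_i\ot x_j\mapsto q_{ij}\,x_j\ot x_i,\qquad q_{ij}\in k^\times .
\]
Let $\chi$ be the bicharacter on $\ndZ^n$ with $\chi(e_i,e_j)=q_{ij}$. The tensor algebra $T(V)$ is an $\ndN_0^n$-graded braided Hopf algebra, in which $x_i$ is primitive of degree $e_i$. One has $\cB(V)=T(V)/I(V)$, where the Hopf ideal $I(V)$ is the kernel of the quantum symmetrizer \cite{AS,HS}. For $\beta\in\ndN_0^n$ and $j\in\ndN_0$ put
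\[
h_\beta(V)=\dim\cB(V)_\beta,\qquad
b_{j,\beta}(V)=\dim\Tor_j^{\cB(V)}(k,k)_\beta .
\]
The \emph{Betti number} $b_{j,\beta}(V)$ vanishes for $j>|\beta|$, and $b_{2,\beta}(V)$ is the number of relations of degree $\beta$ in a minimal presentation. The bar resolution gives
\begin{equation}\label{e-euler}
\Big(\sum_\beta h_\beta(V)z^\beta\Big)\Big(\sum_{j,\beta}(-1)^jb_{j,\beta}(V)z^\beta\Big)=1 .
\end{equation}

If $k$ has characteristic zero, let $\proots(\cB(V))$ be the multiset of degrees of the Poincar\'e--Birkhoff--Witt generators, as in \cite[Sect.~3]{H1}. It is characterized by
\begin{equation}\label{e-pbw}
\sum_\beta h_\beta(V)z^\beta=\prod_{d\in\proots(\cB(V))}\ \sum_{0\le s<N_d}z^{sd},
\end{equation}
where $N_d=\ord\chi(d,d)$ if this order is finite and at least $2$, and $N_d=\infty$ otherwise.

The \emph{parameters} of $V$ are
\[
t_{ii}=q_{ii},\qquad t_{ij}=q_{ij}q_{ji}\quad(i<j).
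\]
Braidings with the same parameters have Nichols algebras which differ by a $2$-cocycle twist on $\ndZ^n$ \cite[Sect.~3]{AS}. Hence they have the same numbers $h_\beta$ and $b_{j,\beta}$. These numbers are also unchanged by field extensions, so they are functions on the scheme
\[
\ndT=\operatorname{Spec}\ndZ[t_{ij}^{\pm1}\mid 1\le i\le j\le n].
\]

\begin{lemma}\label{l-constr}
The level sets of $b_{j,\beta}$ are constructible subsets of $\ndT$.
\end{lemma}

\begin{proof}
Take $q_{ij}=t_{ij}$ for $i\le j$ and $q_{ij}=1$ for $i>j$. In each degree the quantum symmetrizer is a matrix of regular functions on $\ndT$. Divide $\ndT$ into finitely many reduced locally closed subschemes on which these matrices have constant rank in all degrees $\gamma\le\beta$. On each piece the spaces $\cB(V)_\gamma$ form vector bundles, and the part of degree $\beta$ of the bar complex is a finite complex of vector bundles. The dimensions of the homology of its fibres are constructible functions.
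\end{proof}

\begin{defin}
A \emph{monomial} is a function $\prod_{i\le j}t_{ij}^{\lambda_{ij}}$ with $\lambda_{ij}\in\ndZ$. A \emph{monomial set} is a subset of $\ndT$, or of $\ndT(k)$, which is obtained by finitely many unions, intersections and complements from sets of the form $\{f=1\}$, where $f$ is a monomial.
\end{defin}

Note that $\chi(d,d)$ is a monomial for each $d\in\ndZ^n$. If $k$ is algebraically closed, then every closed subgroup of $\ndT(k)$ is a monomial set.

\section{Arithmetic invariance}\label{s-arith}

\begin{thm}\label{t-arith}
For each $\beta\in\ndN_0^n$ there are a finite set $\cF$ of monomials and a number $M\in\ndN$ with the following property. Let $V$ and $V'$ be braided vector spaces of diagonal type and of rank $n$ over fields $k$ and $k'$. Assume that $k$ and $k'$ have the same characteristic, or that $M$ is nonzero in both of them. Assume further that the same elements of $\cF$ take the value $1$ at the parameters of $V$ and at the parameters of $V'$. Then
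\[
h_\gamma(V)=h_\gamma(V'),\qquad b_{j,\gamma}(V)=b_{j,\gamma}(V')
\]
for all $\gamma\le\beta$ and $j\in\ndN_0$. If both fields have characteristic zero, then each $\gamma\le\beta$ has the same multiplicity in $\proots(\cB(V))$ and in $\proots(\cB(V'))$.
\end{thm}

We begin with some consequences. The first one extends to all root systems of diagonal type the dependence on an abstract bicharacter which was found in \cite{H1} for finite ones.

\begin{cor}\label{c-abstract}
Let $k$ and $k'$ have the same characteristic. Suppose that $t_{ij}\mapsto t'_{ij}$ defines an isomorphism between the subgroups of $k^\times$ and $k'^\times$ generated by the parameters of $V$ and $V'$. Then $\cB(V)$ and $\cB(V')$ have the same Hilbert series and the same Betti numbers. In characteristic zero they have the same root system, including multiplicities.
\end{cor}

\begin{proof}
The same monomials take the value $1$ at $V$ and at $V'$.
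\end{proof}

The next statement applies to the positive parts of quantized Kac--Moody algebras, Borcherds algebras and their super analogues.

\begin{cor}
Let $q_{ij}=\varepsilon_{ij}q^{a_{ij}}$ with fixed $\varepsilon_{ij}\in\{\pm1\}$ and $a_{ij}\in\ndZ$. The Hilbert series and the Betti numbers of $\cB(V)$ depend only on the characteristic of $k$ and on $\ord q\in\ndN\cup\{\infty\}$. In a given degree and characteristic they are the same for all sufficiently large orders, including $\infty$.
\end{cor}

\begin{proof}
Every monomial takes a value $\pm q^c$. Whether this is $1$ depends only on the characteristic and on $\ord q$. If $c\ne0$ and $\ord q>2|c|$, then it is not $1$.
\end{proof}

\begin{cor}
For every $V$ and $\beta$ there is a braided vector space $V'$ of diagonal type over the algebraic closure $\bar k$, with roots of unity as structure constants, which has the same numbers $h_\gamma$ and $b_{j,\gamma}$ as $V$ for all $\gamma\le\beta$.
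\end{cor}

\begin{proof}
The points of $\ndT(\bar k)$ at which the same elements of $\cF$ equal $1$ as at $V$ form a nonempty open subset of a closed subgroup. Points of finite order are dense in any closed subgroup of a torus.
\end{proof}

The proof of the theorem needs some preparation. We use the following result.

\begin{thm}[Kapranov--Schechtman {\cite[Sect.~3.3]{KS}}]\label{t-KS}
Let $k$ be a field and $V$ an object of a $k$-linear abelian braided monoidal category with exact tensor product. For $N\in\ndN$ let $\iota$ be the inclusion of the space of unordered configurations of $N$ points of $\ndC$ into $\operatorname{Sym}^N\ndC$. Let $\cL$ be the local system on this configuration space given by the braid group action on $V^{\ot N}$, twisted by the sign. Then the component of degree $N$ of $\Tor_j^{\cB(V)}(k,k)$ is isomorphic to the stalk at the origin of $\mathcal H^{-j}(\iota_{!*}\cL[N])$.
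\end{thm}

We apply it in the category of $\ndZ^n$-graded vector spaces with the braiding given by $\chi$. The choice of orientation for the braid group plays no role below.

\begin{prop}\label{p-power}
Let $p$ be a prime, $t\in\ndT(\Fp)$, and $a$ an integer prime to the order of $t$. Then $b_{j,\beta}(t^a)=b_{j,\beta}(t)$ for all $j$ and $\beta$.
\end{prop}

This does not follow from an automorphism of the coefficient field. For instance, a primitive fifth root of unity in characteristic $11$ is not conjugate to its square.

\begin{proof}
Let $\ndF$ be a finite field with $t\in\ndT(\ndF)$, and let $R=|\ndF^\times|$. After changing $a$ modulo the order of $t$ we may assume that $a$ is prime to $R$. Then $(-1)^a=-1$ in $\ndF$.

Let $\beta\neq0$ and $N=|\beta|$. Let $X\cong\mathbb A^N_\ndQ$ be the space of tuples $(f_1,\dots,f_n)$ of monic polynomials in one variable with $\deg f_i=\beta_i$. Its origin is the tuple all of whose zeros are $0$. Let $\delta_1,\dots,\delta_r$ be the nonconstant functions among the discriminants of the $f_i$ and the resultants of the pairs $f_i,f_j$ with $i<j$. They are absolutely irreducible and pairwise not proportional. Let $U\subset X$ be the complement of their zero sets. Then $H_1(U(\ndC),\ndZ)$ is free on the meridians of these hypersurfaces. Let $\cL_t$ be the local system of rank one over $\ndF$ on $U(\ndC)$ with monodromy $-t_{ii}$ around the $i$th discriminant and $t_{ij}$ around the resultant of $f_i$ and $f_j$.

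The braid group permutes transitively the lines spanned by the words of degree $\beta$ in $V^{\ot N}$. The stabilizer of such a line is $\pi_1(U(\ndC))$. A half twist of two strands of colour $i$ acts on the line by $q_{ii}$, and a full twist of two strands of colours $i\neq j$ acts by $q_{ij}q_{ji}$. Hence the part of degree $\beta$ of the local system $\cL$ in Theorem~\ref{t-KS} is the direct image of $\cL_t$ under the map $(f_1,\dots,f_n)\mapsto f_1\cdots f_n$. This map is finite, and the fibre over the origin is the origin. Direct images under finite maps commute with intermediate extension. Therefore
\begin{equation}\label{e-stalk}
b_{j,\beta}(t)=\dim_\ndF\mathcal H^{-j}\big(\mathrm{IC}(X,\cL_t)\big)_0 .
\end{equation}
Since $\ndF$ is finite, the right hand side can be computed in the \'etale topology of the scheme $X_\ndC$ \cite[6.1.2]{BBD}.

Let $\tilde U\to U$ be the cover obtained by adjoining $R$th roots of $\delta_1,\dots,\delta_r$. It is defined over $\ndQ$. Over $\ndC$ it is a Galois cover with group $\mu_R(\ndC)^r$, and $\cL_t$ is associated with a character $\psi$ of this group with values in $\ndF^\times$. An automorphism $\sigma$ of the field $\ndC$ induces automorphisms of the schemes $X_\ndC$, $U_\ndC$ and $\tilde U_\ndC$. It fixes the origin, and it conjugates the covering group through its action on $\mu_R(\ndC)$. Every automorphism of $\mu_R(\ndC)$ is induced by some $\sigma$. Thus we can choose $\sigma$ such that $\sigma^*\cL_t$ is associated with $\psi^a$. As $(-1)^a=-1$, this means that $\sigma^*\cL_t\cong\cL_{t^a}$.

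An automorphism of the scheme $X_\ndC$ preserves the \'etale site and the perverse $t$-structure. Hence $\sigma^*\mathrm{IC}(X,\cL_t)\cong\mathrm{IC}(X,\cL_{t^a})$, and the claim follows from \eqref{e-stalk}.
\end{proof}

A subset $C\subset\ndT(\Fp)$ will be called \emph{stable} if $t^a\in C$ whenever $t\in C$ and $a$ is prime to the order of $t$. Unions, intersections and complements of stable sets are stable, and so are subgroups. Hence monomial sets are stable. For a subset $Y$ of a torus let $Y^a=\{y^a\mid y\in Y\}$. The next lemma is well known, cf.\ \cite{Hi}.

\begin{lemma}\label{l-coset}
Let $Z$ be a closed subset of a torus over an algebraically closed field. Suppose that $Z^a=Z$ for an integer $a\ge2$ which is nonzero in this field. Then each irreducible component of $Z$ has the form $\zeta S$, where $S$ is a subtorus and $\zeta$ is a point of finite order.
\end{lemma}

\begin{proof}
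The $a$th power map is finite and maps $Z$ onto $Z$, so every component of $Z$ is the image of a component. Hence this map permutes the components. Replacing $a$ by a power, we may assume that $Y^a=Y$ for a given component $Y$.

Let $S$ be the group of points $s$ with $sY=Y$. The image $Y'$ of $Y$ in the quotient torus by $S$ is closed and irreducible, has trivial stabilizer, and satisfies $Y'^a=Y'$. Let $d$ be the dimension of the quotient torus and $e=\dim Y'$, and measure degrees in $\mathbb P^d$. The preimage of $Y'$ under the $a$th power map has pure dimension $e$ and degree at most $a^{d-e}\deg Y'$. It contains the $a^d$ distinct translates of $Y'$ by the $a$-torsion points, and each of them has degree $\deg Y'$. Therefore $e=0$.

Thus $Y'$ is a point $y$ with $y^a=y$, and $Y$ is a coset of $S$ of finite order. Since $Y$ is irreducible, $S$ is a subtorus. Subtori are direct factors, so $Y$ contains a point of finite order.
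\end{proof}

\begin{lemma}\label{l-dense}
Let $C\subset\ndT(\Fp)$ be constructible and stable, and let $Z$ be its closure. Suppose that all irreducible components of $Z$ are defined over $\ndF_{p^m}$. If $a$ is a prime which does not divide $p(p^m-1)$, then $Z^a=Z$.
\end{lemma}

\begin{proof}
Let $C'$ be the set of points of $C$ of order prime to $a$. By stability $C'^a=C'$. The $a$th power map is continuous and closed, so it suffices to show that $C'$ is dense in $Z$.

The order of $p^m$ modulo $a$ lies strictly between $1$ and $a$. Hence $a$ does not divide $p^{m\ell}-1$ for any prime $\ell>a$, and all points over $\ndF_{p^{m\ell}}$ have order prime to $a$. By the Lang--Weil estimates \cite{LW}, the points over these fields are dense in each component of $Z$. Finally, $C$ contains a dense open subset of $Z$.
\end{proof}

\begin{prop}\label{p-mono}
\begin{enumerate}
\item Every constructible stable subset of $\ndT(\Fp)$ is a monomial set.
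\item Let $C$ be a constructible subset of the scheme $\ndT$ such that $C(\Fp)$ is stable for almost all primes $p$. Then $C(\Qb)$ is a monomial set.
\end{enumerate}
\end{prop}

\begin{proof}
Let $S$ be a subtorus and $\zeta S$ a coset of finite order $R$ modulo $S$. We choose $\zeta$ itself of order $R$ and put
\[
[\zeta S]=\bigcup_{\gcd(b,R)=1}\zeta^bS .
\]
This is the closed subgroup generated by $\zeta$ and $S$, with its proper subgroups containing $S$ removed. Hence $[\zeta S]$ is a monomial set. Both claims are proved by induction on the dimension, the case of the empty set being trivial.

1. Let $C$ be the given set and $Z$ its closure. By Lemmata~\ref{l-dense} and~\ref{l-coset}, every component of $Z$ is a coset $\zeta S$ as above. Let $b$ be prime to $R$, and let $\ell$ be a prime not dividing $pbR$. The points $\zeta s$, where $s\in S$ has $\ell$-power order, are dense in $\zeta S$. Hence so are those among them which lie in $C$. Their $b$th powers lie in $C$ by stability, and they are dense in $\zeta^bS$. Therefore $[\zeta S]\subset Z$.

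It follows that $Z$ is a monomial set, and in particular it is stable. The set $Z\setminus C$ is constructible, stable, and of smaller dimension than $Z$. By induction it is a monomial set, and then so is $C$.

2. Let $\cZ$ be the closure in $\ndT$ of the generic fibre of $C$. Then $Z=\cZ(\Qb)$ is the closure of $C(\Qb)$. Choose a finite Galois extension $K$ of $\ndQ$ over which all components of $Z$ are defined. We use two standard facts on spreading out \cite[Sect.~9]{EGA}. For almost all $p$ the set $\cZ(\Fp)$ is the closure of $C(\Fp)$. For almost all $p$ which split completely in $K$, the components of $\cZ(\Fp)$ are defined over $\ndF_p$.

Choose a prime $a$ such that $K$ contains no primitive $a$th root of unity. By Chebotarev's theorem, infinitely many primes $p$ split completely in $K$ but not in $K(\mu_a)$. They satisfy $p\not\equiv1\pmod a$. By Lemma~\ref{l-dense} with $m=1$, the closed set $\cZ$ and its image under the $a$th power map have the same fibre over infinitely many primes. Their symmetric difference is constructible, so by Chevalley's theorem its generic fibre is empty. Thus $Z^a=Z$.

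By Lemma~\ref{l-coset} every component of $Z$ is a coset $\zeta S$ as above. The set $Z$ is invariant under the Galois group of $\Qb$ over $\ndQ$, and subtori of $\ndT$ are defined over $\ndQ$. Hence $[\zeta S]\subset Z$. Consequently there is a monomial set $E\subset\ndT$ with $E(\Qb)=Z$. The constructible set $E\setminus C$ satisfies the hypothesis of~2, and its generic fibre has smaller dimension than $Z$. By induction $Z\setminus C(\Qb)$ is a monomial set, and then so is $C(\Qb)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-arith}]
The functions $b_{j,\gamma}$ with $\gamma\le\beta$ have finitely many level sets altogether. Let $C$ be one of them. It is constructible by Lemma~\ref{l-constr}, and $C(\Fp)$ is stable for all $p$ by Proposition~\ref{p-power}.

A constructible subset of a scheme of finite type over a field is determined by its points over the algebraic closure. Hence Proposition~\ref{p-mono} provides, for $p=0$ and for each prime $p$, a monomial set $E_p\subset\ndT$ which agrees with $C$ in characteristic $p$. By Chevalley's theorem, $C$ and $E_0$ agree over $\ndZ[1/M]$ for some $M\in\ndN$. Choose one $M$ which works for all $C$. Let $\cF$ consist of the monomials occurring, for all $C$, in $E_0$ and in the sets $E_p$ with $p\mid M$.

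Under the assumptions of the theorem, the parameters of $V$ lie in $C$ if and only if those of $V'$ do. This proves the claim on Betti numbers, and \eqref{e-euler} gives the claim on dimensions. Finally, add to $\cF$ the monomials $\chi(d,d)^s$ with $d\ne0$, $s\in\ndN$ and $sd\le\beta$. Then the factors in \eqref{e-pbw} for $V$ and $V'$ agree in all degrees $\gamma\le\beta$, and the claim on multiplicities follows by induction on $|\gamma|$.
\end{proof}

\section{Undecidability}\label{s-undec}

In this section $k$ has characteristic zero. Whether $\proots(\cB(V))$ is finite can be read off from the tables in \cite{H2}, and in that case $\cB(V)$ is finitely presented \cite{An}. In general the situation is very different.

\begin{thm}\label{t-undec}
Let $A\subset\ndN_0$ be recursively enumerable. There are $n\in\ndN$ and a computable sequence of $n\times n$ matrices of positive rational numbers, such that the corresponding braided vector spaces $V_\nu$, $\nu\in\ndN_0$, of diagonal type have the following properties.
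\begin{enumerate}
\item If $\nu\notin A$, then $\cB(V_\nu)$ is a free algebra.
\item If $\nu\in A$, then $\cB(V_\nu)$ is not finitely presented.
\end{enumerate}
\end{thm}

\begin{cor}\label{c-undec}
There is a rank $n$ in which none of the following questions on braidings of diagonal type with positive rational structure constants can be decided by an algorithm: whether $\cB(V)$ is finitely presented, whether $\cB(V)$ is free, and whether $\proots(\cB(V))=\proots(\cB(V'))$ as multisets.
\end{cor}

Two lemmata are needed. They are variants of known arguments \cite{DKKT,HZ2}, and proofs are included for completeness. For $m\in\ndN_0^n$ put
\[
Q(m)=\prod_it_{ii}^{\,m_i(m_i-1)}\prod_{i<j}t_{ij}^{\,m_im_j},
\]
and let $w(m)=|m|!/\prod_im_i!$ be the number of words of degree $m$.

\begin{lemma}\label{l-res}
If a minimal set of homogeneous generators of $I(V)$ contains an element of degree $m$, then $|m|\ge2$ and $Q(m)=1$.
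\end{lemma}

\begin{proof}
The first claim holds since $I(V)$ vanishes in total degrees $0$ and $1$. Let $J$ be the ideal generated by the elements of $I(V)$ of total degree less than $|m|$. It is a Hopf ideal, and $T(V)/J$ agrees with $\cB(V)$ in these degrees. Hence the given generator is a nonzero primitive element of $T(V)/J$, and it is fixed by the square of the antipode. The antipode of $T(V)$ is given by
\[
x_{i_1}\cdots x_{i_N}\mapsto(-1)^N\prod_{r<s}q_{i_ri_s}\;x_{i_N}\cdots x_{i_1}.
\]
Its square therefore acts in degree $m$ as the scalar $Q(m)$.
\end{proof}

\begin{lemma}\label{l-many}
Suppose that $m_1=m_2=1$ and $Q(m)=1$. Let $m'=m-e_1$ and $N=|m'|$. Then $\dim I(V)_m\ge w(m')/N$.
\end{lemma}

\begin{proof}
Let $\partial_j$ be the skew derivation of $T(V)$ with $\partial_j(x_i)=\delta_{ij}$ and
\[
\partial_j(yz)=y\,\partial_j(z)+\chi(e_j,\deg z)\,\partial_j(y)\,z
\]
for homogeneous $y$ and $z$. A homogeneous element of positive degree which is annihilated by all $\partial_j$ lies in $I(V)$ \cite{AS,HS}. Put $(\ad x_i)y=x_iy-\chi(e_i,\deg y)\,yx_i$.

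Let $T'$ be the subalgebra of $T(V)$ generated by $x_2,\dots,x_n$. Define a linear map $T'\to T(V)$, $u\mapsto[u]$, by $[1]=x_1$ and $[x_iu]=(\ad x_i)[u]$. It is injective, since the terms of $[u]$ which end in $x_1$ add up to $ux_1$. Induction on the degree gives $\partial_j[u]=0$ for $j\ne1$. Moreover $\Phi(u)=\partial_1[u]$ lies in $T'$, and for homogeneous $u$ one has
\[
\Phi(x_iu)=(\id-\rho)\big(x_i\Phi(u)\big),\qquad\text{where}\quad
\rho(x_iv)=t_{1i}\,\chi(e_i,\deg v)\,vx_i .
\]

The operator $\rho$ rotates the words of degree $m'$, up to nonzero scalars. Every orbit consists of $N$ words, because $x_2$ occurs exactly once. On $T'_{m'}$ one has
\[
\rho^N=\prod_{i\ge2}\big(t_{1i}\,\chi(e_i,m'-e_i)\big)^{m_i}\,\id=Q(m)\,\id=\id .
\]
Thus each orbit contributes one dimension to the kernel of $\id-\rho$, and the image of $\id-\rho$ has codimension $w(m')/N$ in $T'_{m'}$. This image contains $\Phi(T'_{m'})$. Hence the kernel of $\Phi$ on $T'_{m'}$ has dimension at least $w(m')/N$. For $u$ in this kernel one has $[u]\in I(V)_m$.
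\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-undec}]
By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Ma}, there is an integer polynomial $P$ such that $\nu\in A$ if and only if $P(\nu,y)=0$ has a solution $y$ in nonnegative integers. Introducing new unknowns for products, one turns this equation into a system
\begin{equation}\label{e-sys}
f_1=\dots=f_l=0
\end{equation}
of equations of degree at most two with integer coefficients. The system is computable from $\nu$, and the number of unknowns does not depend on $\nu$. We name the unknowns $m_6,\dots,m_{n-1}$, which defines $n$. We add six further unknowns $m_1,\dots,m_5$ and $m_n$, and put
\[
L=m_2+\dots+m_{n-1},\qquad s=m_n .
\]

Step 1. \textit{Passage to admissible polynomials.} Call a polynomial admissible if it is an integer linear combination of the polynomials $m_i(m_i-1)$ and $m_im_j$ with $i<j$. Let $f\in\ndZ[m_2,\dots,m_n]$ have degree at most two and no constant term. Then $f=f'+f''$ for a unique admissible polynomial $f'$ and a unique linear form $f''$. The polynomial
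\[
f^\sharp=f'+m_1f''
\]
is admissible. It equals $f$ for $m_1=1$ and $f'$ for $m_1=0$.

Let $\tilde f_r$ be obtained from $f_r$ by multiplying the constant term by $m_2$. Denote by $g_1,\dots,g_{l+5}$ the admissible polynomials
\begin{gather*}
m_1(m_1-1),\qquad \big((L-s)(L+2s)\big)^\sharp,\\
\big((m_i-1)L\big)^\sharp\quad(i=2,3,4),\qquad
\tilde f_r^{\,\sharp}\quad(1\le r\le l).
\end{gather*}

Step 2. \textit{A point $m\in\ndN_0^n$ with $|m|\ge2$ is a common zero of the $g_r$ if and only if}
\begin{equation}\label{e-sol}
m_1=m_2=m_3=m_4=1,\qquad s=L,\qquad (m_6,\dots,m_{n-1})\text{ solves \eqref{e-sys}}.
\end{equation}
These conditions are clearly sufficient. Conversely, let $m$ be a common zero. Then $m_1\in\{0,1\}$. Suppose that $m_1=0$. With $d=L-s$ the second polynomial becomes
\[
L(L-1)+Ls-2s(s-1)=s(3d+1)+d(d-1).
\]
If $d\ge0$, then both summands on the right are nonnegative. Their sum vanishes only if $s=0$ and $L\le1$. If $d=-c<0$, then $s\ge c$, and the expression is at most $c(c+1)-c(3c-1)=2c(1-c)$. It vanishes only if $c=s=1$ and $L=0$. In both cases $|m|=L+s\le1$, a contradiction.

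Hence $m_1=1$ and $L+s\ge1$. The second polynomial now gives $L=s\ge1$. The next three give $m_2=m_3=m_4=1$, and the remaining ones give \eqref{e-sys}.

Step 3. \textit{The braiding.} Write
\[
g_r=\sum_ia^{(r)}_{ii}m_i(m_i-1)+\sum_{i<j}a^{(r)}_{ij}m_im_j ,
\]
and let $p_r$ be the $r$th prime. Define $V_\nu$ by
\[
q_{ij}=\prod_rp_r^{\,a^{(r)}_{ij}}\quad(i\le j),\qquad q_{ij}=1\quad(i>j).
\]
Then $Q(m)=\prod_rp_r^{\,g_r(m)}$. By Step 2, for $|m|\ge2$ the equation $Q(m)=1$ is equivalent to \eqref{e-sol}.

Step 4. \textit{The case $\nu\notin A$.} No $m$ satisfies \eqref{e-sol}. By Lemma~\ref{l-res} the ideal $I(V_\nu)$ is zero, so $\cB(V_\nu)$ is free.

Step 5. \textit{The case $\nu\in A$.} Suppose that $\cB(V_\nu)$ is finitely presented. Then $I(V_\nu)$ has a finite minimal set of homogeneous generators, say with $c$ elements. By Lemma~\ref{l-res} and Step 3, the degree $d$ of each generator satisfies $d\ge e_1+e_2+e_3+e_4$.

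Let $m$ satisfy \eqref{e-sol}, and let $m'$ and $N$ be as in Lemma~\ref{l-many}. The space $I(V_\nu)_m$ is spanned by the products $uyv$ of degree $m$, where $y$ is a generator and $u,v$ are words. For a generator of degree $d\le m$ there are $(|m-d|+1)\,w(m-d)$ such products. Here $|m-d|+1\le N$. The function $w$ is monotone and $m_2=m_3=m_4=1$, so
\[
w(m-d)\le w(m'-e_2-e_3-e_4)=\frac{w(m')}{N(N-1)(N-2)} .
\]
Together with Lemma~\ref{l-many} this gives
\[
\frac{w(m')}{N}\le\dim I(V_\nu)_m\le\frac{c\,w(m')}{(N-1)(N-2)},
\]
that is, $(N-1)(N-2)\le cN$. But \eqref{e-sys} has a solution, and $m_5$ can be chosen freely in \eqref{e-sol}. Hence $N$ can be arbitrarily large, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-undec}]
Apply the theorem to a recursively enumerable set $A$ which is not recursive. This settles the first two questions. For the third one let all structure constants of $V'$ be equal to $2$. Then $Q(m)=2^{|m|(|m|-1)}$, so $\cB(V')$ is free by Lemma~\ref{l-res}. For positive rational structure constants all $N_d$ in \eqref{e-pbw} are infinite, so the root system and the Hilbert series determine each other. Thus $\proots(\cB(V_\nu))=\proots(\cB(V'))$ if and only if $\cB(V_\nu)$ is free, that is, if and only if $\nu\notin A$.
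\end{proof}

\begin{rems}
1. In a given characteristic, a set $\cF$ as in Theorem~\ref{t-arith} can be computed from $\beta$. Whether a candidate determines the Betti numbers in degrees $\gamma\le\beta$ can be tested by elimination of quantifiers, and the theorem guarantees that a search ends. Each degree thus has a finite table of the same kind as the classification in \cite{H1}, but by Corollary~\ref{c-undec} no algorithm can compare two Nichols algebras in all degrees at once. We do not know an explicit description of $\cF$.

2. The braidings in Theorem~\ref{t-undec} involve several multiplicatively independent numbers. The theorem makes no assertion about braidings whose structure constants are roots of unity, or powers of a single number.
\end{rems}

\end{document}
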